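\documentclass[11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Shadow}{\textnormal{\textsc{Shadow}}}

\title{Solving Totally Unimodular LPs with Two Shadows:\\ A Short Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brunsch, Gro{\ss}wendt, and R\"oglin proved that a randomized shadow vertex algorithm solves linear programs with $n$ variables, $m$ constraints, and the $\delta$-distance property with $O\big(\frac{mn^3}{\delta^2}\log\frac1\delta\big)$ expected pivots from a given vertex. We give a short and elementary proof of their theorem, with the smaller bound $O(mn^2/\delta^2)$. For totally unimodular linear programs we obtain $O(mn^2)$.

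The algorithm walks to the optimum of a random combination of the constraint vectors, and from there to the optimum of the given objective function. Unlike the original algorithm and the later one of Dadush and H\"ahnle, it does not identify facets, reduce the dimension, or guess~$\delta$. Its analysis consists of an injection between two finite sets and a proximity argument.
\end{abstract}

\section{Introduction}

The shadow vertex rule underlies the average-case and smoothed analyses of the simplex method~\cite{Borgwardt,ST}. Brunsch, Gro{\ss}wendt, and R\"oglin~\cite{BGR} showed that, with randomization, it is also efficient on every instance whose constraint matrix is well conditioned. In this article we give a much shorter proof of their result.

We consider linear programs $\max\{c\T x \mid Ax\le b\}$ with $b\in\RR^m$, $c\in\RR^n$, and a matrix $A=[a_1,\ldots,a_m]\T\in\RR^{m\times n}$ without zero rows. The conditioning of $A$ is measured after scaling the rows to Euclidean length~$1$.

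\begin{definition}
A matrix with rows of length~$1$ has the \emph{$\delta$-distance property} if, for every subspace $U$ spanned by some of its rows, each row either lies in $U$ or has distance at least $\delta$ from~$U$.
\end{definition}

The main theorem of~\cite{BGR} (Theorem~2 there) bounds the expected number of pivots by $O\big(\frac{mn^3}{\delta^2}\log\frac1\delta\big)$ when a basic feasible solution is known, and by $O\big(\frac{m^5}{\delta^2}\log\frac1\delta\big)$ for finding one. We prove it in the following stronger form.

\begin{theorem}\label{thm:delta}
Given a basic feasible solution, the randomized shadow vertex algorithm of Section~\ref{sec:algorithm} solves any linear program with $n$ variables, $m$ constraints, and the $\delta$-distance property with $O(mn^2/\delta^2)$ pivots in expectation. Finding a basic feasible solution, or detecting infeasibility, takes $O(m^3/\delta^2)$ pivots in expectation.
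\end{theorem}

The algorithm is not told $\delta$, the linear program may be degenerate or unbounded, and a pivot takes $O(mn)$ arithmetic operations. The same proof covers integer matrices, whose rows we leave unscaled.

\begin{theorem}\label{thm:Delta}
If $A$ is integral and its sub-determinants are at most $\Delta$ in absolute value, then the two bounds of Theorem~\ref{thm:delta} can be replaced by $O(mn^2\Delta^2)$ and $O(m^3\Delta^2)$, respectively.
\end{theorem}

The corresponding bounds in~\cite{BGR} are $O(mn^5\Delta^4\log(\Delta+1))$ and $O(m^6\Delta^4\log(\Delta+1))$. Totally unimodular matrices are the case $\Delta=1$.

\subsection{Related Work}

\paragraph{Shadow vertex algorithm}
The rule goes back to Gass and Saaty~\cite{GS}. It moves the objective function along a line segment from $f$ to $g$ and pivots whenever the current vertex is about to stop being optimal. Under the projection $x\mapsto(f\T x,g\T x)$ the resulting path follows the boundary of the image, or shadow, of the polyhedron. Brunsch and R\"oglin~\cite{BR} used a random shadow to connect two given vertices by a path of expected length $O(mn^2/\delta^2)$.

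\paragraph{Identifying facets}
Eisenbrand and Vempala~\cite{EV} solve linear programs by a random walk with $\mathrm{poly}(n,1/\delta)$ pivots. The walk optimizes only an approximation of~$c$. From the result they read off one facet that contains the true optimum, and they recurse on that facet. The algorithm of~\cite{BGR} keeps this recursion, replaces the walk by a shadow path, and finds the necessary accuracy by repeated doubling. Its analysis bounds the probability that the shadow has a slope in a short interval, separately for small and for large slopes.

\paragraph{Crossing the normal fan}
The simplest earlier analysis we know of is due to Dadush and H\"ahnle~\cite{DH}. They follow three segments, determined by an exponentially distributed vector, and prove two bounds on the number of cone boundaries crossed by estimating surface measures. Their last segment cannot be analyzed all the way to~$c$, so they too identify a facet and recurse, using a known or guessed value of~$\delta$. They need $O\big(\frac{n^3}{\delta}\log\frac n\delta\big)$ expected pivots from a given vertex. This is better than Theorem~\ref{thm:delta} when $m$ or $1/\delta$ is large. For totally unimodular matrices it gives $O(n^4\log n)$, compared with $O(mn^2)$ here; such matrices have only $O(n^2)$ distinct rows~\cite{Heller}.

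\paragraph{Proximity and circuit imbalances}
The principle that a large dual multiplier survives a small change of the objective function is central to Tardos's algorithm~\cite{Tardos} and to~\cite{EV}; see also~\cite{CGST}. A natural parameter for such statements is the circuit imbalance measure~$\kappa$ of~\cite{DHNV}. The survey~\cite{ENV} relates it to $\delta$ and~$\Delta$. A very recent preprint~\cite{SP} announces a strongly polynomial algorithm for all linear programs. We have not verified it and do not use it.

\subsection{Our Contribution}

We draw small random integers $\lambda_i\ge0$ and set $w=\sum_i\lambda_ia_i$. The algorithm follows one shadow path from the initial vertex to an optimum of $w$, and a second one from there to an optimum of~$c$. Both paths consist of bases that are optimal somewhere on a ray $\{w+sd\mid s\ge0\}$ with a fixed direction~$d$. We count these bases in two steps.

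First, for any fixed $f$, at most $\eu\approx2.72$ bases in expectation are nearly optimal for $w+f$. The reason is that adding $1$ to the weights $\lambda_i$ of a nearly optimal basis makes it the only optimal one, so this operation can be undone. Second, write $sd$ as a combination of the rows of a basis that is optimal for $d$, and cap the coefficients at a suitable threshold. All optimal bases remain optimal, and the infinite ray turns into a short curve. It then suffices to apply the first step at polynomially many points of this curve.

The capping takes place only in the analysis. It replaces the facet identification, the recursion, and the search for $\delta$ in~\cite{BGR,DH}. Since the first step is a count, we also need no densities or surface measures, no general position of the objective functions, and no separate treatment of finite random precision.

Several ingredients are borrowed. The detour through a random objective function, and the use of the disjointness of normal cones to bound a sum of probabilities, come from~\cite{DH}. The injection in Lemma~\ref{lem:count} adapts Ta-Shma's proof~\cite{TaShma} of the isolation lemma~\cite{MVV}. Lemma~\ref{lem:proximity} is a standard proximity bound, and we prove it by subdividing a segment, as in~\cite{DH}. Adding $w$ to the objective function amounts to randomly relaxing the sign constraints of the dual program; random bound perturbations are analyzed in a different setting in~\cite{BBHK}. What we believe to be new is the capping step and its combination with the count.

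\subsection{Outline and Notation}

Section~\ref{sec:algorithm} describes the algorithm, Section~\ref{sec:analysis} analyzes it, and Section~\ref{sec:phase1} deals with Phase~1. Beyond linear programming duality and basic linear algebra, the proofs use no outside results.

We write $[m]=\{1,\ldots,m\}$. The all-ones vector is $\one$, and $\one_B$ is the indicator vector of $B\subseteq[m]$. Inequalities, minima, and maxima of vectors are taken entrywise. The matrix enters the analysis only through the following parameter.

\begin{definition}
Let $\kappa=\kappa(A)\ge1$ be the largest absolute value of a coefficient that occurs when a row of $A$ is written as a linear combination of linearly independent rows of~$A$.
\end{definition}

We have $\kappa\le1/\delta$ in Theorem~\ref{thm:delta} and $\kappa\le\Delta$ in Theorem~\ref{thm:Delta} (Lemma~\ref{lem:kappa} in Appendix~\ref{app:kappa}).

Let $P=\{x\mid Ax\le b\}$ and $C=\{A\T z\mid z\ge0\}$. If $P\neq\emptyset$, then $C$ is the cone of objective functions that are bounded above on~$P$. In Sections~\ref{sec:algorithm} and~\ref{sec:analysis} we assume that $P\ne\emptyset$, that $A$ has rank~$n$, that $c\in C$, and that $P$ is \emph{non-degenerate}, meaning that exactly $n$ constraints are tight at each vertex. Appendix~\ref{app:assumptions} removes the last three assumptions.

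A \emph{basis} is a set $B\subseteq[m]$ that indexes $n$ linearly independent rows. It is \emph{feasible} if the point $x_B$ at which these constraints are tight lies in~$P$. For $f\in\RR^n$ let $y^B(f)\in\RR^m$ be the unique vector that vanishes outside $B$ and satisfies $A\T y^B(f)=f$. The map $y^B$ is linear and $\|y^B(a_k)\|_\infty\le\kappa$ for every $k$, so
\begin{equation}\label{eq:kappa}
  \|y^B(A\T z)\|_\infty\le\kappa\|z\|_1\qquad\text{for all }z\in\RR^m.
\end{equation}

A feasible basis $B$ is \emph{optimal for $f$} if $y^B(f)\ge0$. By duality and non-degeneracy, this holds if and only if $x_B$ maximizes $f\T x$ over~$P$. In particular, every $f\in C$ has an optimal basis. If $B$ is one, then by complementary slackness every optimal solution of the dual program $\min\{b\T y\mid A\T y=f,\ y\ge0\}$ vanishes outside $B$ and hence equals $y^B(f)$. Thus \emph{all bases that are optimal for $f$ yield the same vector $y^B(f)$}. We denote it by~$y(f)$.

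\section{Algorithm}\label{sec:algorithm}

\subsection{The Shadow Vertex Method}

We first recall the usual procedure $\Shadow(B,f,g)$. Its input is a basis $B$ that is optimal for $f$ and a target $g\in C$. Let $f_\tau=(1-\tau)f+\tau g$. As long as $B$ is not optimal for $g$, the procedure performs the following pivot.
\begin{quote}
Take the largest $\tau\in[0,1)$ for which $B$ is optimal for $f_\tau$, and any $i\in B$ with $y^B_i(f_\tau)=0>y^B_i(g)$. Follow the edge that leaves $x_B$ with the constraints in $B\setminus\{i\}$ tight, and replace $B$ by the basis of its other endpoint.
\end{quote}
The values $\tau$ and $i$ exist because $y^B(f_\tau)$ is affine in~$\tau$. The direction $h$ of the edge satisfies $a_i\T h=-1$ and $a_j\T h=0$ for $j\in B\setminus\{i\}$. Hence $f_\tau\T h=0$ and $g\T h>0$. The edge is bounded because $g\in C$, and it has positive length by non-degeneracy. So \emph{the new basis is also optimal for $f_\tau$}. Since $g\T x_B$ strictly increases, \emph{no basis is visited twice}, however ties are broken. The procedure therefore ends with, and returns, a basis that is optimal for~$g$.

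Algorithm~\ref{alg} calls this procedure twice. For an integer $L\ge0$ let
\[
  \Lambda_L=\{\lambda\in\ZZ^m\mid\lambda\ge0,\ \|\lambda\|_1\le L\}.
\]
The $m$-element subsets $\{p_1<\dots<p_m\}$ of $[L+m]$ correspond bijectively to the elements of $\Lambda_L$ via $\lambda_i=p_i-p_{i-1}-1$, where $p_0=0$. Thus $|\Lambda_L|=\binom{L+m}{m}$, and it is easy to sample from $\Lambda_L$.

\begin{algorithm}[ht]
\caption{Shadow vertex algorithm with two shadows}\label{alg}
\begin{algorithmic}[1]
\STATE Let $B_0$ be a basis of the given vertex, and set $u=\sum_{i\in B_0}a_i$.
\STATE Draw $\lambda$ uniformly from $\Lambda_{mn}$, and set $w=A\T\lambda$.
\STATE Compute $B_1=\Shadow(B_0,u,w)$.
\STATE Return $\Shadow(B_1,w,c)$.
\end{algorithmic}
\end{algorithm}

As $y^{B_0}(u)=\one_{B_0}$ and $w,c\in C$, both calls are valid. The output is therefore optimal for $c$ for every choice of~$\lambda$. The number of pivots is controlled by the following theorem, which we prove in Section~\ref{sec:analysis}.

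\begin{theorem}\label{thm:ray}
For every fixed $d\in C$, the expected number of bases that are optimal for $w+sd$ for at least one $s\ge0$ is at most $\eu\,(mn^2\kappa^2+1)$.
\end{theorem}

\begin{corollary}\label{cor:pivots}
Algorithm~\ref{alg} performs at most $2\eu\,(mn^2\kappa^2+1)$ pivots in expectation.
\end{corollary}

\begin{proof}
In the first call each pivot leads to a new basis that is optimal for $(1-\tau)u+\tau w$ for some $\tau\in[0,1)$. Here $\tau>0$, because $y(u)=\one_{B_0}$ shows that only $B_0$ is optimal for~$u$. In the second call each pivot leads to a new basis that is optimal for $(1-\tau)w+\tau c$ for some $\tau\in[0,1)$. These vectors are positive multiples of $w+su$ and $w+sc$, respectively, with $s\ge0$. Apply Theorem~\ref{thm:ray} with $d=u$ and with $d=c$.
\end{proof}

Together with Lemma~\ref{lem:kappa} and Appendix~\ref{app:assumptions}, this gives the first bound in each of Theorems~\ref{thm:delta} and~\ref{thm:Delta}. The second bounds follow in Section~\ref{sec:phase1}.

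\subsection{Running Time}

We maintain the usual tableau, which consists of the slacks at $x_B$ and the vectors $y^B(a_k)$, $y^B(f)$, and $y^B(g)$. It takes $O(mn^2)$ arithmetic operations to set up and $O(mn)$ per pivot. Its entries are quotients of determinants formed from $A$, $b$, $c$, $u$, and $w$, so they have polynomial size for rational input. The expected number of operations is $O(m^2n^2\cdot n\kappa^2)$. Drawing $\lambda$ takes $O(m\log m)$ random bits in expectation.

\section{Analysis of the Shadow Vertex Algorithm}\label{sec:analysis}

Throughout this section $L=mn$, the vector $\lambda$ is uniform in $\Lambda_L$, and $w=A\T\lambda$. Call a feasible basis $B$ \emph{nearly optimal for $f$} if all entries of $y^B(f)$ are greater than~$-1$. The following lemma is the only place where randomness is used.

\begin{lemma}\label{lem:count}
For every fixed $f\in\RR^n$, the expected number of bases that are nearly optimal for $w+f$ is at most~$\eu$.
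\end{lemma}

\begin{proof}
Consider the pairs $(\lambda,B)$ such that $\lambda\in\Lambda_L$ and $B$ is nearly optimal for $A\T\lambda+f$. Map each such pair to $\lambda'=\lambda+\one_B\in\Lambda_{L+n}$. The vector
\[
  y^B(A\T\lambda'+f)=y^B(A\T\lambda+f)+\one_B
\]
is positive on $B$ and zero elsewhere. Hence $B$ is optimal for $A\T\lambda'+f$, and $B$ is the support of $y(A\T\lambda'+f)$. So $\lambda'$ determines $B$, and with it $\lambda$. The map is therefore injective, and the expectation in question is at most
\[
  \frac{|\Lambda_{L+n}|}{|\Lambda_L|}
  =\prod_{k=1}^m\frac{L+n+k}{L+k}
  \le\Big(1+\frac nL\Big)^m=\Big(1+\frac1m\Big)^m\le\eu.\qedhere
\]
\end{proof}

Next we show that adding $w$ to an objective function moves its optimal dual solution only a bounded distance.

\begin{lemma}\label{lem:proximity}
For every $f\in C$ and every $\lambda\in\Lambda_L$ we have $\|y(f+w)-y(f)\|_\infty\le\kappa L$.
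\end{lemma}

\begin{proof}
For each basis, the values $t\in[0,1]$ for which it is optimal for $f+tw$ form a closed, possibly empty, interval. Since $f+tw\in C$, these intervals cover $[0,1]$. So we can cut $[0,1]$ into finitely many intervals $[t,t']$, on each of which a single basis $B$ is optimal. On such an interval, \eqref{eq:kappa} gives
\[
  \|y(f+t'w)-y(f+tw)\|_\infty=(t'-t)\,\|y^B(w)\|_\infty\le(t'-t)\,\kappa L.
\]
Summing over the intervals proves the claim.
\end{proof}

Now fix $d\in C$ and let $\mu=y(d)$, so that $sd=A\T(s\mu)$. We cap these coefficients at $\kappa L$ and define
\[
  z(s)=\min\{s\mu,\ \kappa L\one\}\qquad\text{for }s\ge0.
\]
The curve $z$ does not depend on~$\lambda$.

\begin{lemma}\label{lem:cap}
Every basis that is optimal for $w+sd$ is also optimal for $w+A\T z(s)$.
\end{lemma}

\begin{proof}
Let $B$ be optimal for $w+sd$, and put $y=y^B(w+sd)\ge0$. As $y(sd)=s\mu$, Lemma~\ref{lem:proximity} yields $y\ge s\mu-\kappa L\one$. Consequently
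\[
  y\ \ge\ \max\{s\mu-\kappa L\one,\,0\}\ =\ s\mu-z(s)\ \ge\ 0.
\]
The vector $y'=y-(s\mu-z(s))$ thus satisfies $0\le y'\le y$, and in particular it vanishes outside~$B$. Since $A\T y'=w+A\T z(s)$, we conclude that $y^B(w+A\T z(s))=y'\ge0$.
\end{proof}

It remains to place checkpoints along the curve.

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
The entries of $z(s)$ are continuous and non-decreasing in $s$, and $z(0)=0$. Since $\mu$ has at most $n$ nonzero entries, $\|z(s)\|_1\le n\kappa L$. For each integer $k$ that is a value of $\kappa\|z(s)\|_1$, let $s_k$ be the smallest $s$ at which it is attained. There are at most $n\kappa^2L+1=mn^2\kappa^2+1$ such checkpoints, and they do not depend on~$\lambda$.

Suppose that $B$ is optimal for $w+sd$, and let $k=\lfloor\kappa\|z(s)\|_1\rfloor$. By continuity $s_k$ exists and $s_k\le s$. By monotonicity
\[
  \|z(s)-z(s_k)\|_1=\|z(s)\|_1-k/\kappa<1/\kappa.
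\]
Lemma~\ref{lem:cap} states that $y^B(w+A\T z(s))\ge0$. By~\eqref{eq:kappa}, replacing $z(s)$ with $z(s_k)$ changes each entry of this vector by less than~$1$. Hence $B$ is nearly optimal for $w+A\T z(s_k)$. By Lemma~\ref{lem:count}, each checkpoint accounts for at most $\eu$ such bases in expectation.
\end{proof}

\section{Finding a Basic Feasible Solution}\label{sec:phase1}

Let $A$ have rank~$n$. We use the same textbook program and starting point as~\cite{BGR}, namely
\begin{equation}\label{eq:phase1}
  \max\{-\one\T v\mid Ax-v\le b,\ -v\le0\}
  \qquad\text{with constraint matrix}\qquad
  A'=\begin{bmatrix}A&-I_m\\0&-I_m\end{bmatrix}.
\end{equation}

\begin{lemma}\label{lem:phase1}
$\kappa(A')=\kappa(A)$.
\end{lemma}

\begin{proof}
Call a nonzero vector $\alpha$ with $A\T\alpha=0$ a \emph{circuit} of $A$ if its support is inclusion-minimal among such vectors. The representations of $a_k$ by other, linearly independent, rows correspond to the circuits with $\alpha_k=-1$. So $\kappa(A)$ is the largest ratio between the absolute values of two nonzero entries of a circuit, or $1$ if there is no circuit. The linear dependencies among the rows of $A'$ are exactly the vectors $(\alpha,-\alpha)$ with $A\T\alpha=0$. Hence the circuits of $A'$ are the vectors $(\alpha,-\alpha)$ for circuits $\alpha$ of $A$, and the ratios are the same.
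\end{proof}

Take any basis $B$ of $A$ and the point $(x,v)=(x_B,\max\{Ax_B-b,0\})$, which is feasible for~\eqref{eq:phase1}. For $i\in B$, both constraints involving $v_i$ are tight, and we select both. For $i\notin B$, at least one is tight, and we select one that is. A dependency $(\alpha,-\alpha)$ among the $n+m$ selected rows must have $\alpha_i=0$ for $i\notin B$, and then $\alpha=0$. So we have a feasible basis of~\eqref{eq:phase1}.

The objective function of~\eqref{eq:phase1} is bounded above by $0$, and there are $2m$ constraints and $n+m\le2m$ variables. By Corollary~\ref{cor:pivots} and Lemma~\ref{lem:phase1}, we find an optimal vertex $(x,v)$ with $O(m^3\kappa^2)$ pivots in expectation. If $v\ne0$, then $P$ is empty. Otherwise $(x,0)$ is a vertex of the face $P\times\{0\}$, so $x$ is a vertex of~$P$. This completes the proofs of Theorems~\ref{thm:delta} and~\ref{thm:Delta}.

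\section{Conclusions}

Two shadow paths, joined at one random objective function, reach an exact optimum with $O(mn^2\kappa^2)$ expected pivots. One factor $\kappa$ comes from the height of the cap and the other from the spacing of the checkpoints. The factor $m$ arises because all $m$ rows receive a random weight. We do not know whether an equally short argument can match the bound of~\cite{DH}, which is independent of $m$ and nearly linear in~$1/\delta$.

\appendix

\section{The Parameter $\kappa$}\label{app:kappa}

The following bounds are known (see~\cite{DH,ENV}). We include their short proofs.

\begin{lemma}\label{lem:kappa}
If the rows of $A$ have length~$1$ and the $\delta$-distance property holds, then $\kappa\le1/\delta$. If $A$ is integral with sub-determinants at most $\Delta$ in absolute value, then $\kappa\le\Delta$.
\end{lemma}

\begin{proof}
Let $a_k=\sum_{j\in J}\alpha_ja_j$, where the rows indexed by $J$ are linearly independent, and fix $i\in J$. For the first claim, let $U$ be the span of the $a_j$ with $j\in J\setminus\{i\}$. Then
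\[
  1=\|a_k\|_2\ge\dist(a_k,U)=|\alpha_i|\dist(a_i,U)\ge|\alpha_i|\,\delta.
\]
For the second claim, restrict the equation to $|J|$ coordinates on which the rows in $J$ remain independent. By Cramer's rule, $|\alpha_i|$ is the quotient of an integer in $[0,\Delta]$ and a positive integer.
\end{proof}

If the rows are only scaled to lengths in $[1,2]$, the same argument gives $\kappa\le2/\delta$. So normalizing a rational matrix does not require square roots.

\section{Justification of Assumptions}\label{app:assumptions}

None of the following standard reductions changes~$\kappa$.

\paragraph{Degeneracy}
Before each run of Algorithm~\ref{alg} we apply the lexicographic perturbation of Charnes~\cite{Charnes}. Choose $n$ linearly independent constraints that are tight at the initial vertex as $B_0$, and number the rows so that these come last. Replace each $b_k$ by $b_k+\eps^k$. For a basis $B$ and $k\notin B$, the slack of constraint $k$ becomes
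\[
  b_k+\eps^k-\sum_{i\in B}y^B_i(a_k)\,(b_i+\eps^i),
\]
which is a nonzero polynomial in~$\eps$. Fix $\eps>0$ smaller than all positive roots of these finitely many polynomials. Then the perturbed polyhedron is non-degenerate. The basis $B_0$ stays feasible, since its slacks have a nonnegative constant term and $\eps^k$ as the next term.

Letting $\eps\to0$ shows that every basis feasible after the perturbation was feasible before it. As $y^B(c)$ does not depend on $b$, the returned basis is optimal for the original program. The algorithm treats $\eps$ as a symbol and compares polynomials by their lowest-order terms. Each slack has at most $n+2$ terms, so a pivot still takes $O(mn)$ operations.

\paragraph{Unboundedness}
To test whether $c\in C$, we first run Algorithm~\ref{alg} on
\[
  \max\{c\T x\mid Ax\le0,\ -a_i\T x\le1\text{ for }i\in B_0\}.
\]
Its feasible region is bounded, $B_0$ is a feasible basis with vertex $0$, and there are at most $2m$ constraints. Adding negated rows only changes signs of coefficients, so $\kappa$ is the same. The test therefore takes $O(mn^2\kappa^2)$ pivots in expectation. The optimal value is positive exactly if some $h$ satisfies $Ah\le0$ and $c\T h>0$, that is, exactly if the original program is unbounded. If the value is zero, then $c\in C$ and we run Algorithm~\ref{alg} on the original program.

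\paragraph{Rank}
If $A$ has rank $r<n$, then $P$ has no vertices. Keep $r$ linearly independent columns and fix the other variables to zero. This changes neither the set of vectors $Ax$ nor the linear dependencies among the rows, so feasibility and $\kappa$ are preserved. If $c$ lies in the row space of $A$, then $c\T x$ depends only on $Ax$ and the reduced program is equivalent to the original one. Otherwise the original program is unbounded if it is feasible, and Section~\ref{sec:phase1} decides feasibility.

\end{document}
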